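\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HT}{\mathrm{H}_T^\bullet}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Purity of the Bott--Samelson Sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of M.~H\"arterich identifies the $T$--equivariant cohomology of a
Bott--Samelson variety with the global sections of a pure sheaf on the Bruhat
graph, whose stalks are the equivariant cohomology rings of the fibres. We
deduce this theorem from the Thom isomorphism and Poincar\'e duality. The main
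point is that the sheaf is a sheaf of rings whose global sections form a
Frobenius algebra, and that flabbiness follows from this in a few lines.
\end{abstract}
\maketitle

\section*{Introduction}

Braden and MacPherson \cite{BM01} showed that the equivariant intersection
cohomology of a Schubert variety in $G/B$ can be read off from a \emph{pure}
sheaf on the Bruhat graph of the Weyl group. For a Bott--Samelson variety
$\pi\colon\Sigma\to G/B$, H\"arterich constructed a sheaf on this graph with
stalks $\HT(\pi^{-1}(x))$. His main result \cite[Theorems 7.2 and 7.3]{Hae04}
says that it is pure and that its global sections are $\HT(\Sigma)$.

Three routes to such a statement are known to us. H\"arterich works with cells
indexed by galleries and with Arabia's Euler classes of singular varieties, and
he reduces to $\mathrm{SL}_2$ by localization. Shchigolev \cite{Sh16} treats
the stalks without Arabia's classes, but still by localization and
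H\"arterich's congruences. A second route leads through the equivariant derived
category, either by the decomposition theorem and \cite{BM01}, or by the
comparison of parity sheaves with pure sheaves due to Fiebig and Williamson
\cite{FW14}. A third one starts from Soergel's bimodules \cite{So07} and shows
that translation functors preserve purity, see \cite{Fi08,Sh12,Ab25}. The
resulting sheaf must then still be compared with the geometry.

The proof given here needs no galleries, localization theorem, derived category
or translation functor. One lemma, a form of the Thom isomorphism, yields the
stalks, the restriction maps and the global sections. What remains is to extend
a section $f$ from an upper set of vertices to the whole graph. For this we use
the ring structure. Multiplication by $f$ preserves the ideal of global
sections supported on the upper set, and by Poincar\'e duality it agrees there
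with multiplication by a global class. This class is the desired extension.

Several ingredients are borrowed. The induction over Thom spaces in
Theorem~\ref{Thm:Sections} is the method of Harada, Henriques and Holm
\cite{HHH05}. The recursion in Proposition~\ref{Prop:Fibre} is the usual one
for paving the fibres (see e.~g.\ \cite{Hai23}), and it has combinatorial
counterparts in \cite[Section 8]{Hae04} and \cite{Sh16}. The reduction of
purity to two surjectivity statements is taken from \cite{Hae04}. Duality also
occurs there, through an explicitly computed dual basis, and in \cite{Fi08}.
Our extension argument is modelled on the classical proof that Frobenius
algebras are self--injective (cf.~\cite{EN55}). We have not seen it applied to
sheaves on Bruhat graphs before.

Section~\ref{Sec:BS} fixes the notation and the coefficients.
Section~\ref{Sec:Fibres} contains the lemma and applies it to the fibres. In
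Section~\ref{Sec:Sheaf} we define the sheaf and determine its global sections
(Theorem~\ref{Thm:Sections}), and in Section~\ref{Sec:Purity} we show that it
is pure (Theorem~\ref{Thm:Purity}). This completes the proof.
Section~\ref{Sec:Foldings} is a complement, in which we check that the
definition by galleries in \cite{Hae04} gives the same sheaf.

\section{Bott--Samelson Varieties}\label{Sec:BS}

Let $G$ be a connected semi--simple complex group of adjoint type, with Borel
subgroup $B$, maximal torus $T\subseteq B$, Weyl group $W$, positive roots
$R^+$ and root subgroups $U_\alpha$. We give $W$ the Bruhat order and identify
$x\in W$ with the point $xB$ of $G/B$.

Choose any sequence $\alpha_1,\ldots,\alpha_r$ of simple roots, with
reflections $s_i$ and minimal parabolic subgroups $P_i$. Its Bott--Samelson
variety is
\[
 \Sigma=\{(g_1,\ldots,g_r)\in(G/B)^r\mid
   g_{i-1}\text{ and }g_i\text{ have the same image in }G/P_i
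   \text{ for all }i\},
\]
where $g_0=\id$. It is an iterated $\PP^1$--bundle, and the last projection
$\pi\colon\Sigma\to G/B$ is $B$--equivariant. We write $\Sigma_Z=\pi^{-1}(Z)$
for $Z\subseteq G/B$.

Cohomology has coefficients in $\K$, which is $\Z$ or a field. Put
\[
   A=\HT(pt),\qquad H=\HT(\Sigma),\qquad F_x=\HT(\Sigma_x)\quad(x\in W).
\]
The restriction of a class $m$ to $\Sigma_x$ is denoted by $m_x$. We call a
graded $A$--module \emph{even} if it has a finite basis of homogeneous elements
of even degrees.

The ring $A$ is the polynomial ring over $\K$ in the simple roots. Each root
belongs to a basis of the root lattice, so it is a prime element of $A$. We
assume that
\begin{equation}\label{Eq:GKM}
   \text{distinct positive roots are not associated in }A.
\end{equation}

\begin{rem}
This always holds for $\K=\Z$. Moving two given roots into the span of two
simple roots, one sees that it holds for every field, except in characteristic
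$2$ if $G$ is not simply laced and in characteristic $3$ if $G$ has a factor of
type $G_2$. The condition is used tacitly in \cite{Hae04}, for instance in
Lemma 6.3(b). Whenever it fails the theorem is false, as we show at the end of
Section~\ref{Sec:Sheaf}.
\end{rem}

Let $\int\colon H\to A$ be integration over $\Sigma$. We recall the equivariant
form of Poincar\'e duality.

\begin{lemma}\label{L:PD}
The map $H\to\operatorname{Hom}_A(H,A)$ sending $g$ to $m\mapsto\int gm$ is
bijective.
\end{lemma}

\begin{proof}
The ordinary cohomology of $\Sigma$ is $\K$--free and lies in even degrees, so
a homogeneous basis of it lifts to a homogeneous $A$--basis $(e_i)$ of $H$. The
polynomial $\det(\int e_ie_j)$ is homogeneous, and its constant term is a unit
by ordinary Poincar\'e duality. Hence it is a unit.
\end{proof}

The \emph{Bruhat graph} has vertex set $W$ and an arrow $L\colon x\to y$ with
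label $\alpha\in R^+$ whenever $y=s_\alpha x<x$. Let $R_x$ be the set of labels
of the arrows starting at $x$, and put $d_x=\prod_{\alpha\in R_x}\alpha$. By a
\emph{cell with centre $x$} we mean an orbit $Nx\subseteq G/B$ of one of the
following two kinds:
\begin{itemize}
\item $N=\prod_{\alpha\in R_x}U_\alpha$. Then $Nx$ is the Bruhat cell $BxB/B$.
\item $N=U_\alpha$ for an arrow $L\colon x\to y$ with label $\alpha$. Then the
closure of $Nx$ is the projective line $\PP_L=Nx\cup\{y\}$.
\end{itemize}
In both cases $N$ is a subgroup of $B$ and $N\to Nx$ is an isomorphism. As a
variety with the conjugation action of $T$, the group $N$ is isomorphic to a
$T$--module. The product of its weights, which is $d_x$ resp.\ $\alpha$, is the
\emph{Euler class} of the cell.

\section{Cohomology of the Fibres}\label{Sec:Fibres}

\begin{lemma}\label{L:Thom}
Let $Z'\subset Z$ be closed $T$--stable subvarieties of $G/B$ such that
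$Z\setminus Z'$ is a cell with centre $x$ and Euler class $e$. Suppose that
$F_x$ and $\HT(\Sigma_{Z'})$ are even. Then the restriction
$\HT(\Sigma_Z)\to\HT(\Sigma_{Z'})$ is surjective, and $m\mapsto m_x$ maps its
kernel isomorphically onto $eF_x$. In particular $\HT(\Sigma_Z)$ is even.
\end{lemma}

\begin{proof}
Write $Z\setminus Z'=Nx$. Since $\pi$ is $B$--equivariant, $(n,p)\mapsto np$ is
a $T$--equivariant isomorphism
$N\times\Sigma_x\to\Sigma_Z\setminus\Sigma_{Z'}$. So the complement of
$\Sigma_{Z'}$ in the compact variety $\Sigma_Z$ is an equivariant complex
vector bundle over $\Sigma_x$ with Euler class $e$. The Thom isomorphism
identifies $\HT(\Sigma_Z,\Sigma_{Z'})$ with $F_x$, shifted by an even degree,
and turns restriction to the zero section $\Sigma_x$ into multiplication by
$e$. This is injective because $F_x$ is free. Finally, the connecting maps in
the long exact sequence of the pair vanish by parity.
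\end{proof}

\begin{prop}\label{Prop:Fibre}
For every $x\in W$ the module $F_x$ is even and $H\to F_x$ is surjective.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$ the variety $\Sigma$ is a point. Let $r>0$,
and mark the objects belonging to $\alpha_1,\ldots,\alpha_{r-1}$ with a prime.
Write $\{x,xs_r\}=\{y,z\}$ with $y<z$. There is an arrow $L\colon z\to y$ with
label $\alpha=y(\alpha_r)$, and $\PP_L=xP_r/B$. Hence the projection
$\Sigma\to\Sigma'$ maps $\Sigma_x$ isomorphically onto $\Sigma'_{\PP_L}$.
Lemma~\ref{L:Thom}, applied to $\Sigma'$ and $\{y\}\subset\PP_L$, shows that
$F_x$ is even.

For the surjectivity it suffices to extend a given $f\in\HT(\Sigma'_{\PP_L})$
to $\Sigma'$, for we can then pull it back to $\Sigma$. Let $\omega$ be the
fundamental weight belonging to $\alpha_r$. Twisting the homogeneous line
bundle of weight $-\omega$ by the character $y\omega$ gives a $T$--equivariant
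line bundle on $G/B$ with weight $y\omega-w\omega$ at $w\in W$. Its first Chern
class pulls back to a class $c\in H'$ with $c_y=0$ and $c_z=\alpha$.

By induction there is $a\in H'$ with $a_y=f_y$. The lemma gives
$f_z-a_z\in\alpha F'_z$, so by induction again $f_z-a_z=\alpha b_z$ for some
$b\in H'$. Now $a+cb$ agrees with $f$ over $y$ and over $z$. By the lemma it
agrees with $f$ on $\Sigma'_{\PP_L}$.
\end{proof}

\section{The Sheaf and its Global Sections}\label{Sec:Sheaf}

A \emph{sheaf} $\cF$ on the Bruhat graph consists of graded $A$--modules
$\cF_x$ for the vertices and $\cF_L$ for the arrows, each $\cF_L$ being
annihilated by the label of $L$, and of homomorphisms
$\rho_{x,L}\colon\cF_x\to\cF_L$ for the ends $x$ of $L$. Its \emph{sections}
over $X\subseteq W$ are
\[
  \cF(X)=\Bigl\{f\in\prod_{x\in X}\cF_x\Bigm|
     \rho_{x,L}(f_x)=\rho_{y,L}(f_y)
     \text{ for all }L\colon x\to y\text{ with }x,y\in X\Bigr\}.
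\]

From now on $\cF$ denotes the following sheaf. Put $\cF_x=F_x$. For an arrow
$L\colon x\to y$ with label $\alpha$ put $\cF_L=F_x/\alpha F_x$, let
$\rho_{x,L}$ be the quotient map, and define
\begin{equation}\label{Eq:rho}
     \rho_{y,L}(m_y)=m_x+\alpha F_x\qquad(m\in H).
\end{equation}
Every element of $F_y$ has the form $m_y$ by Proposition~\ref{Prop:Fibre}, and
$m_y=0$ implies $m_x\in\alpha F_x$ by Lemma~\ref{L:Thom} for
$\{y\}\subset\PP_L$. So $\rho_{y,L}$ is well defined. The same lemma shows that
\eqref{Eq:rho} then holds for all $m\in\HT(\Sigma_{\PP_L})$. Both maps to
$\cF_L$ are ring homomorphisms, so $\cF(X)$ is a subalgebra of
$\prod_{x\in X}F_x$.

Call $X\subseteq W$ a \emph{lower set} if $y\leq x\in X$ implies $y\in X$, and
call its complement an \emph{upper set}. For a lower set $X$ the union $Z(X)$
of the Bruhat cells with centres in $X$ is closed in $G/B$. We abbreviate
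$H(X)=\HT(\Sigma_{Z(X)})$.

\begin{thm}\label{Thm:Sections}
Restriction to the fibres is an isomorphism of graded $A$--algebras
\[
    \HT(\Sigma)\overset{\sim}{\longrightarrow}\cF(W).
\]
Moreover, for every lower set $X$ the module $\cF(X)$ is even and
$\cF(W)\to\cF(X)$ is surjective.
\end{thm}

\begin{proof}
We show by induction on the size of the lower set $X$ that $H(X)$ is even and
that $H(X)\to\cF(X)$ is bijective. This is clear for $X=\emptyset$. Otherwise
let $x\in X$ be maximal and put $X'=X\setminus\{x\}$. The arrows joining $x$ to
$X'$ are exactly the arrows starting at $x$. So the kernel of
$\cF(X)\to\cF(X')$ is $\bigcap_{\alpha\in R_x}\alpha F_x$. This equals
$d_xF_x$, by \eqref{Eq:GKM} and because $F_x$ is free. By Lemma~\ref{L:Thom}
for $Z(X')\subset Z(X)$, the module $H(X)$ is even and we have a commutative
diagram with exact rows
\[
\begin{CD}
 0 @>>> d_xF_x @>>> H(X)   @>>> H(X') @>>> 0\\
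 @.     @|          @VVV        @VV{\wr}V   @.\\
 0 @>>> d_xF_x @>>> \cF(X) @>>> \cF(X'). @.
\end{CD}
\]
Hence the middle map is bijective, which completes the induction. The diagram
also shows that $\cF(X)\to\cF(X')$ is surjective, and every lower set is
obtained from $W$ by removing maximal elements one at a time.
\end{proof}

\begin{rem}
Condition \eqref{Eq:GKM} was needed only for the surjectivity of
$H(X)\to\cF(X)$, and it cannot be dropped. Suppose that it fails, and let
$s_1\cdots s_r$ be a reduced expression of the longest element $w_0$, so that
$F_{w_0}=A$. A least common multiple $d'$ of the positive roots is then a
proper divisor of $d_{w_0}$. The family which is $d'$ at $w_0$ and zero
elsewhere is a global section. A class in $H$ with these restrictions would
vanish in $H(W\setminus\{w_0\})$, and Lemma~\ref{L:Thom} would give
$d'\in d_{w_0}A$, which is absurd.
\end{rem}

\section{Purity}\label{Sec:Purity}

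We identify $H$ with the subring $\cF(W)$ of $\prod_{x\in W}F_x$.

\begin{prop}\label{Prop:Flabby}
Every section of $\cF$ over an upper set $X$ extends to a global section.
\end{prop}

\begin{proof}
Let $I\subseteq H$ be the ideal of the global sections vanishing outside $X$.
By Theorem~\ref{Thm:Sections} the quotient $H/I\cong\cF(W\setminus X)$ is free,
so $I$ is a direct summand of the $A$--module $H$.

Let $f\in\cF(X)$, and extend it by zero to an element of $\prod_{x\in W}F_x$.
We claim that $fm\in H$ for all $m\in I$. Only an arrow $x\to y$ with exactly
one end in $X$ has to be checked. Let $\alpha$ be its label. Since $X$ is an
upper set we have $y\notin X$, so $m_y=0$ and therefore $m_x\in\alpha F_x$.
Thus $f_ym_y=0$ and $f_xm_x\in\alpha F_x$, as required.

The linear form $m\mapsto\int fm$ on the direct summand $I$ extends to $H$. By
Lemma~\ref{L:PD} there is $g\in H$ with
\[
     \int (f-g)m=0\qquad\text{for all }m\in I.
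\]
As $I$ is an ideal, we may replace $m$ by $mm'$ for any $m'\in H$. So
Lemma~\ref{L:PD} gives $(f-g)m=0$ for all $m\in I$.

The product $d$ of all positive roots annihilates every $\cF_L$. Hence the
family which is $d$ on $X$ and zero elsewhere lies in $I$. Taking it for $m$,
we get $d(f_x-g_x)=0$ for $x\in X$. Since $F_x$ is free, $g$ extends $f$.
\end{proof}

In the terminology of \cite{BM01} and \cite{Hae04}, a sheaf is \emph{pure} if
it has the following properties for every $x\in W$:
\begin{enumerate}
\item[(P1)] $\cF_x$ is a free $A$--module.
\item[(P2)] If $L$ starts at $x$ and has label $\alpha$, then $\rho_{x,L}$
induces an isomorphism $\cF_x/\alpha\cF_x\to\cF_L$.
\item[(P3)] $\cF_x$ and $\cF(\{z\mid z>x\})$ have the same image in
$\bigoplus_L\cF_L$, where $L$ runs over the arrows ending at $x$.
\end{enumerate}

\begin{thm}\label{Thm:Purity}
The sheaf $\cF$ is pure.
\end{thm}

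\begin{proof}
(P1) is part of Proposition~\ref{Prop:Fibre}, and (P2) holds by definition. By
Propositions~\ref{Prop:Fibre} and~\ref{Prop:Flabby}, both images in (P3) are
equal to the image of $\cF(W)$.
\end{proof}

\section{Galleries and Foldings}\label{Sec:Foldings}

H\"arterich defines his sheaf by functions on galleries. For the sake of
comparison we verify that it coincides with $\cF$. Nothing above depends on
this section, whose arguments follow \cite{CS74} and \cite[Section 4]{Hae04}.

A \emph{gallery} is a $T$--fixed point
$\gamma=(\gamma^1,\ldots,\gamma^r)\in W^r$ of $\Sigma$. Let $\Gamma_x$ be the
set of galleries in $\Sigma_x$. For $\alpha\in R^+$ put $T_\alpha=\ker\alpha$
and $M_\alpha(\gamma)=\{i\mid\gamma^i(\alpha_i)=\pm\alpha\}$. Let $B_x^\alpha$
be the image of $\HT(\Sigma_x^{T_\alpha})$ in $\HT(\Gamma_x)=A^{\Gamma_x}$. If
$M_\alpha(\gamma)\neq\emptyset$, the \emph{folded} gallery $\bar\gamma$ is
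obtained by replacing $\gamma^j$ with $s_\alpha\gamma^j$ for all
$j\geq\max M_\alpha(\gamma)$. The next proposition lists the properties by
which the stalks and the maps are defined in \cite[Section 6]{Hae04}.

\begin{prop}
\textup{(a)} Restriction to $\Gamma_x$ identifies $F_x$ with
$\bigcap_{\alpha\in R^+}B_x^\alpha$, and the maps
$F_x/\alpha F_x\to B_x^\alpha/\alpha B_x^\alpha$ are injective.

\textup{(b)} Let $L\colon x\to y$ have label $\alpha$, and let $f\in F_y$. Then
the image of $\rho_{y,L}(f)$ in $B_x^\alpha/\alpha B_x^\alpha$ is represented
by the function $\gamma\mapsto f(\bar\gamma)$.
\end{prop}

\begin{proof}
(a) The variety $(G/B)^r$ has a finite open cover by $T$--modules whose weights
are roots. So the localization theorem (see \cite[Section 3]{Sh16} for general
coefficients) reads as follows. For a closed $T$--stable subvariety $V$ of
$(G/B)^r$ and a closed subgroup $S\subseteq T$, the map $\HT(V)\to\HT(V^S)$
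becomes bijective when the roots that are non--trivial on $S$ are inverted.

For $S=T$ this embeds the free module $F_x$ in $A^{\Gamma_x}$. For $S=T_\alpha$
it gives $F_x\subseteq B_x^\alpha\subseteq A_\alpha F_x$, where $A_\alpha$
arises from $A$ by inverting the positive roots other than $\alpha$. By
\eqref{Eq:GKM} we have $\bigcap_\alpha A_\alpha=A$ and
$A\cap\alpha A_\alpha=\alpha A$. Both claims follow by taking coordinates in a
basis of $F_x$.

(b) Let $G_\alpha$ be the centralizer of $T_\alpha$, and write
$G_\alpha/(G_\alpha\cap B)=\PP^1$, with base point $0$ and second $T$--fixed
point $\infty$. The variety $(G/B)^{T_\alpha}$ is the disjoint union of the
lines $\PP_{L'}$, where $L'$ has label $\alpha$. There is a
$G_\alpha$--equivariant map $t\colon(G/B)^{T_\alpha}\to\PP^1$ which is an
isomorphism on each line, and $t(w)=0$ for $w\in W$ if and only if
$w^{-1}(\alpha)>0$.

Let $(g_1,\ldots,g_r)\in\Sigma^{T_\alpha}$, and write $g_{i-1}=hw$ with
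$h\in G_\alpha$ and $w\in W$. The possible values of $g_i$ form the set
$h\cdot(wP_i/B)^{T_\alpha}$. If $w(\alpha_i)=\pm\alpha$, this is the whole line
through $g_{i-1}$. Otherwise it consists of the two points $hw$ and $hws_i$,
which lie on different lines and have the same value of $t$. Therefore the
functions $t(g_i)$ with $i\in M_\alpha(\gamma)$ identify the connected
component $C$ of $\Sigma^{T_\alpha}$ through a gallery $\gamma$ with
$(\PP^1)^{M_\alpha(\gamma)}$. The function $t\circ\pi$ on $C$ is the last
coordinate, or the constant $0$ if $M_\alpha(\gamma)=\emptyset$.

For $\gamma\in\Gamma_x$ we have $t(\pi(\gamma))=\infty$. Hence
$C=C'\times\PP^1$, the fibres of $C$ over $x$ and $y$ are $C'\times\{\infty\}$
and $C'\times\{0\}$, and folding changes only the last coordinate. Let
$u\in\mathrm{H}_T^2(\PP^1)$ have the values $0$ at $0$ and $\alpha$ at
$\infty$. Choose $m\in H$ with $m_y=f$. By the K\"unneth formula
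$m|_C=a\otimes1+b\otimes u$ with $a,b\in\HT(C')$. So
$m_x(\delta)-f(\bar\delta)=\alpha\,b(\delta)$ for all
$\delta\in C\cap\Gamma_x$. As $C$ varies, the classes $b$ define an element of
$B_x^\alpha$, and the claim follows from \eqref{Eq:rho}.
\end{proof}

\end{document}
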